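\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=2pt,parsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proc}[1]{\mbox{\normalfont\texttt{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\own}{own}
\newcommand{\dir}{\mathit{dir}}
\newcommand{\E}{\mathbf{E}}

\title{Optimal Work for Parallel Incremental Graph Connectivity\\ at Every Minibatch Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a graph and the connectivity queries about it arrive in minibatches, how much work is needed to process them? We answer this question, up to a constant factor, for every sequence of minibatch sizes. On $n$ vertices, with minibatches of sizes $b_1,\dots,b_k$ totaling $M\ge n$, the optimal expected work is $\Theta(\sum_i b_i\,\alpha_{\lceil M/n\rceil}(n/b_i))$, where $\alpha$ is an inverse Ackermann function. The upper bound comes from a linear-space parallel data structure that answers any minibatch of queries in $O(\alpha(n))$ depth and inserts $b$ edges in $O(\log b+\alpha(n))$ expected depth. The lower bound holds for all Las Vegas algorithms in the cell-probe model, whatever their depth. This improves the work and the depth obtained by Simsiri, Tangwongsan, Tirthapura, and Wu, and settles their question about linear work for large minibatches.
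\end{abstract}

\section{Introduction}
\label{sec:intro}

In incremental connectivity, edges are added to an undirected graph over time, and we must report whether given pairs of vertices are joined by a path. Simsiri, Tangwongsan, Tirthapura, and Wu~\cite{STTW} studied a parallel version in which edges and queries arrive in bulk. Their data structure handles $M$ edges and queries on $n$ vertices in $O(M\alpha(M,n))$ expected work, with polylogarithmic depth per bulk operation. This equals the work of sequential union-find.

Sequential union-find, however, must finish each operation before it sees the next. An algorithm that sees a whole minibatch has an easier task, and the classical lower bound does not apply to it. In the extreme case where all edges arrive together, a graph search takes linear work. Simsiri et al.\ therefore asked for an incremental algorithm that does linear work on very large minibatches and retains the union-find bound on small ones. We give such an algorithm, and we determine the optimal work everywhere between the two extremes.

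\myparagraph{Model:} The graph has $n\ge2$ vertices and initially no edges. A \emph{stream} is a sequence of minibatches, each a nonempty list of at most $n^2$ vertex pairs. A minibatch is passed either to \proc{Bulk-Update}, which inserts its pairs as edges, or to \proc{Bulk-Query}, which reports for each pair whether it is connected. Each operation finishes before the next minibatch is revealed. For a stream with minibatch sizes $b_1,\dots,b_k$, let
\[
  M=\sum_{i=1}^k b_i,\qquad d=\lceil M/n\rceil,\qquad
  \Phi=\sum_{i=1}^k b_i\,\alpha_d(n/b_i).
\]
The inverse Ackermann function $\alpha_d$ is defined in Section~\ref{sec:prelim}. In this notation, the bound of~\cite{STTW} is $O(\sum_i b_i\,\alpha_d(n))$.

\myparagraph{Contributions:} We show that $\Theta(\Phi)$ is the optimal work whenever $M\ge n$.
\begin{itemize}[leftmargin=1.5em]
\item[---] \emph{A Work-Optimal Data Structure.} We give a data structure of size $O(n)$ with total expected work $O(n+\Phi)$. It needs no advance knowledge of the stream. A minibatch of queries takes $O(\alpha(n))$ depth, deterministically, and a minibatch of $b$ edges takes $O(\log b+\alpha(n))$ expected depth. See Section~\ref{sec:upper}.
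\item[---] \emph{A Matching Lower Bound.} For every sequence of sizes with $M\ge n$, every Las Vegas algorithm needs $\Omega(\Phi)$ expected work on some stream with those sizes. This holds even if the algorithm is sequential, has unrestricted space, and knows the sizes in advance. See Section~\ref{sec:lower}.
\end{itemize}
In particular, $k$ minibatches of equal size cost $\Theta(M\alpha_d(k))$. When $M=\Theta(n)$, equal minibatches can thus be processed in linear work if and only if their size is $\Omega(n)$. The saving in work over~\cite{STTW} appears only for very large minibatches, and the lower bound shows that this is unavoidable.

\section{Related Work}
\label{sec:related}

Tarjan~\cite{T75} proved the $O(M\alpha(M,n))$ bound for sequential union-find. La Poutr\'e~\cite{LP90} obtained the same total time with an inverse-Ackermann \emph{worst-case} bound on each find, by restructuring during unions; see also Gabow~\cite{G90} and Alstrup et al.~\cite{ABR99}. We borrow this idea of eager restructuring. The rank thresholds that trigger it are in the spirit of Tarjan's analysis.

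Cole and Vishkin~\cite{CV91} developed a parallel union-find procedure as part of a static connectivity algorithm. In the minibatch model, the best earlier bound that we know of is that of~\cite{STTW}, which later work uses as a subroutine~\cite{ABT20,FHNA23}. The main theorem of~\cite{STTW} states depth $O(\log n)$; the accompanying proof gives polylogarithmic depth, including $O(\log^3 n)$ for finding roots. Our update keeps their outline, which is to relabel the new edges by roots and then run a static connectivity algorithm. We replace their path compression and their method of joining trees.

Concurrent union-find~\cite{JT21} and its implementations~\cite{DHS20} address asynchrony and practical speed. Batch-dynamic connectivity structures~\cite{AABD19} also allow deletions, at polylogarithmic work per edge. Neither line lowers the work bound for insertions alone.

Fredman and Saks~\cite{FS89} proved the inverse-Ackermann cell-probe lower bound for union-find, and Kaplan et al.~\cite{KST02} extended it to queries with one-bit answers. Both bounds concern operations that are presented one at a time. Our hard instance uses rounds of pairwise merges, as in~\cite{FS89}. The permutation gadgets and the method of charging probes to a tree of time intervals are due to P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. Lemma~\ref{lem:transfer} is a form of their separator argument, which also appears in P\u{a}tra\c{s}cu and Thorup~\cite{PT11}. What we add is a schedule that stays hard when operations come in bulk, and a way to sum its cost over minibatches of different sizes.

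\section{Preliminaries and Notation}
\label{sec:prelim}

Logarithms are in base two, and $f^{(x)}$ is the $x$-fold iterate of $f$. We use the work-depth model with $O(\log n)$-bit words and concurrent reads and writes, where an arbitrary writer wins. Work counts operations, and depth is the longest chain of dependencies. Thus a parallel loop, nested or not, adds $O(1)$ to the depth of its deepest iteration. Prefix sums, segmented sums and maxima, and filtering on $s$ items take $O(s)$ work and $O(\log s)$ depth. Randomness enters only through the following two Las Vegas algorithms.

\begin{theorem}[Rajasekaran and Reif~\cite{RR89}; Gazit~\cite{Gazit91}]
\label{thm:tools}
Each of the following takes $O(s)$ expected work and $O(\log s)$ expected depth: sorting $s$ items by integer keys between $0$ and $O(s)$, and labeling the connected components of a graph with $O(s)$ vertices and edges.
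\end{theorem}

We often need to \emph{group} $s$ items, each of which names a record of the data structure. Every item writes its index into a scratch field of its record and reads back the winning index. This renames the records by integers at most $s$, and sorting then groups the items.

\myparagraph{Ackermann's Function:} Let $A_0(x)=x+1$, $A_{j+1}(0)=A_j(1)$, and $A_{j+1}(x+1)=A_j(A_{j+1}(x))$, so that $A_{j+1}(x)=A_j^{(x+1)}(1)$. For an integer $d\ge1$ and a real $x>0$, define
\[
  \alpha_d(x)=\min\{j\ge1 : A_j(d)\ge x\},\qquad \alpha(x)=\alpha_1(x).
\]
For $M\ge n$, the usual $\alpha(M,n)$ is $\Theta(\alpha_{\lceil M/n\rceil}(n))$. It is standard that $A_j(x)$ is strictly increasing in both arguments, that $A_j(x+1)\le A_{j+1}(x)$, and that $A_2(x)=2x+3$ and $A_3(x)=2^{x+3}-3\ge\max\{x^2,2^x\}$. Hence, for $x\ge1$,
\begin{equation}
\label{eq:comp}
  A_j(A_j(x))\le A_j(A_{j+1}(x-1))=A_{j+1}(x).
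\end{equation}
In particular, for $x\ge 1$,
\begin{equation}
\label{eq:absorb}
  A_j(2x)\le A_{j+1}(x)\quad(j\ge2),\qquad
  A_3(A_j(x))\le A_{j+1}(x)\quad(j\ge3).
\end{equation}

\section{Work-Optimal Bulk-Parallel Data Structure}
\label{sec:upper}

This section proves the upper bound.

\begin{theorem}
\label{thm:upper}
There is a Las Vegas bulk-parallel data structure for incremental connectivity with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item It occupies $O(n)$ words between operations.
\item \proc{Bulk-Query} is deterministic and has depth $O(\alpha(n))$. \proc{Bulk-Update} on $b$ edges has expected depth $O(\log b+\alpha(n))$.
\item On every stream, the total expected work, including initialization, is
$O\bigl(n+\sum_i b_i\,\alpha_d(n/b_i)\bigr)$.
\end{enumerate}
\end{theorem}

\myparagraph{Overview:} Updates maintain shortcuts that lead from any vertex to an ancestor of rank at least $\rho$, or to the root, in $O(\alpha_d(\rho))$ hops. Only $O(b)$ vertices have rank at least $\log(n/b)$. A minibatch of size $b$ can afford to find the roots of all of these, after which each of its own vertices only has to climb to that rank. We first treat $d$ as a fixed parameter, and remove this assumption in Section~\ref{sec:total}.

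\subsection{Shortcuts in the Union Forest}

Each component has a root. When an update merges several components, the root $u$ of a largest one stays a root, and the other roots become children of $u$. We call the resulting forest the \emph{union forest}. It is never compressed, and it is used only in the analysis.

Let $\size(v)$ be the number of vertices in the subtree of $v$, and let $\rank(v)=\lfloor\log\size(v)\rfloor$. Both are stored, and both are frozen once $v$ stops being a root. The rank of a component is the rank of its root. A child has at most half the size of its parent, so ranks strictly increase toward the root. Vertices of equal rank therefore have disjoint subtrees, and
\begin{equation}
\label{eq:count}
  \text{a component of size $s$ has at most $s/2^r$ vertices of rank $r$.}
\end{equation}

The \emph{checkpoints} of rank $r$ are the elements of
\[
  S_d(r)=\{A_j(x) : 0\le j\le r,\ 0\le x\le r+d\}.
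\]
These sets grow with $r$ and with $d$. A \emph{shortcut map} $f$ sends each root to itself and each other vertex to a proper ancestor. It is \emph{$d$-good} if, for every vertex $v$ in a component of rank $R$,
\[
  \rank(f(f(v)))\ge t\qquad\text{for all $t\in S_d(\rank(v))$ with $t\le R$.}
\]

\begin{lemma}[Climbing]
\label{lem:climb}
Let $f$ be $d$-good, and let $\rho$ be an integer with $0\le\rho\le A_j(d)$. From any vertex, $3j+2$ applications of $f$ lead to a root or to a vertex of rank at least $\rho$.
\end{lemma}

\begin{proof}
Let $R$ be the rank of the component and let $\tau=\min\{\rho,R\}$. Only the root has rank $R$, so it suffices to reach rank at least $\tau$. We may assume $\tau\ge1$. After $j$ applications we are at the root, and done, or at a vertex of rank at least $j$. Call a vertex $v$ of rank at least $j$ \emph{$i$-close} if $A_i(\rank(v)+d)\ge\tau$. The vertex we have reached is $j$-close.

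Suppose that $v$ is $i$-close with $1\le i\le j$. We claim that $v'=f(f(v))$ is $(i-1)$-close. Let $x$ be least with $A_i(x)\ge\tau$, so that $x\le\rank(v)+d$. If $x=0$, then $A_{i-1}(1)\ge\tau$, and the claim follows from $d\ge1$. Otherwise $t=A_i(x-1)$ belongs to $S_d(\rank(v))$ and $t<\tau\le R$. So $\rank(v')\ge t$, and $A_{i-1}(\rank(v'))\ge A_{i-1}(t)=A_i(x)\ge\tau$.

After $2j$ further applications, we are therefore at a $0$-close vertex $v$. Then $\tau-1\le\rank(v)+d$, so $\tau=A_0(\tau-1)\in S_d(\rank(v))$. Two more applications reach rank at least $\tau$.
\end{proof}

Taking $\rho=\lfloor\log n\rfloor$ shows that
\[
  h_d=3\alpha_d(\log n)+2=O(\alpha(n))
\]
applications always reach the root.

\myparagraph{The Merge Rule:} An old component $X$ of rank $R_0$ is \emph{promoted} by an update if it becomes part of a component of rank $R>R_0$. In that case, let $g_d(X)$ be the least $r$ such that $S_d(r)$ meets the interval $(R_0,R]$. The merge rule with parameter $d$ changes $f$ as follows.
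\begin{enumerate}[label=(\roman*)]
\item For each promoted $X$ with root $x$, set $f(v)\gets x$ for all nonroots $v\in X$ of rank at least $g_d(X)$.
\item For each old root $x$ that becomes a child of $u$, set $f(x)\gets u$.
\end{enumerate}

\begin{lemma}[Cost of the Merge Rule]
\label{lem:rule}
The merge rule keeps $f$ $d$-good. The sum of $|X|/2^{g_d(X)}$ over all promotions in a stream is $O(dn)$.
\end{lemma}

\begin{proof}
Let $v$ lie in an old component with root $x$ and rank $R_0$, and let $R$ be the rank of its new component. If $v=x$, or if $v$ is redirected in (i), then $f(f(v))$ is the new root. Otherwise $S_d(\rank(v))$ misses $(R_0,R]$, so the requirement on $v$ has not changed. It still holds, because $f(v)$ is unchanged, values of $f$ only move toward the root, and ranks never decrease.

For the sum, charge $2^{-g}$ to each vertex of a promoted $X$, where $g=g_d(X)$. Label this charge by a pair $(g,t)$ with $t\in S_d(g)\cap(R_0,R]$. For a fixed vertex, the intervals $(R_0,R]$ of different promotions are disjoint, so no label repeats. The vertex is charged at most
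\[
  \sum_{g\ge0}|S_d(g)|\,2^{-g}\le\sum_{g\ge0}(g+1)(g+d+1)\,2^{-g}=O(d).\qedhere
\]
\end{proof}

\subsection{Answering a Minibatch of Queries}

We store a $d$-good shortcut map $p$. For each $r\le\log n$, we also store an array $H_r$ that lists all vertices of rank at least $r$; for larger $r$ this list is empty. By~\eqref{eq:count}, $|H_r|\le2n/2^r$, so all these arrays can be preallocated in $O(n)$ space.

Given $b$ vertices, \proc{Bulk-Find} computes their roots. Let $\rho$ be the least nonnegative integer with $2^\rho\ge n/b$, and let $h=h_d$.
\begin{enumerate}[label=\arabic*:]
\item For each $v\in H_{\rho+h}$ in parallel, follow $p$ to the root and store it in $\mathit{top}[v]$.
\item For $r=\rho+h-1$ down to $\rho$, do the following for each $v\in H_r$ of rank exactly $r$, in parallel. Set $\mathit{top}[v]\gets v$ if $v$ is a root, and $\mathit{top}[v]\gets\mathit{top}[p(v)]$ otherwise.
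\item From each input vertex in parallel, follow $p$ to the first vertex $v$ that is a root or has rank at least $\rho$. Return $v$ in the first case and $\mathit{top}[v]$ in the second.
\end{enumerate}
\proc{Bulk-Query} runs \proc{Bulk-Find} on all endpoints and compares the two roots of each pair.

\begin{lemma}[Complexity of \proc{Bulk-Find}]
\label{lem:find}
\proc{Bulk-Find} returns the roots of $b$ vertices in $O(b\,\alpha_d(n/b))$ work and $O(\alpha(n))$ depth, in the worst case.
\end{lemma}

\begin{proof}
For a nonroot $v$, the vertex $p(v)$ has higher rank. So Line~2 reads only entries already computed in this call, and the output is correct. Each line has depth $O(h)$.

Line~1 does $O(h\cdot n/2^{\rho+h})=O(b)$ work. Line~2 does $O(h+\sum_{r\ge\rho}|H_r|)=O(h+b)$ work. Since $\rho\le A_j(d)$ for $j=\alpha_d(n/b)$, Lemma~\ref{lem:climb} bounds the work of Line~3 by $O(b\,\alpha_d(n/b))$.

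It remains to bound $h$. For $j=\max\{\alpha_d(n/b),b,3\}$, the value $A_j(d)$ is at least $n/b$ and at least $b$. So $n\le A_j(d)^2\le A_{j+1}(d)$ by~\eqref{eq:absorb}, and $h=O(\alpha_d(n/b)+b)$.
\end{proof}

\subsection{Listing the Vertices of High Rank}

To apply the merge rule, we must list the vertices of rank at least $g$ in a component $X$, using $O(|X|/2^g)$ work and small depth. We do this with a \emph{directory}, which stores a second shortcut map in reverse. This map has parameter $1$ in place of $d$, so that its total memory use is linear.

Order each tree of the union forest in preorder, taking children in the order in which they were attached. The \emph{position} of a vertex is its index in this order, starting from $0$. Later merges do not change the difference between two positions in one component. Two vertices of rank $r$ in one component begin disjoint intervals of length at least $2^r$, so their positions differ by at least $2^r$.

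Each vertex $u$ has an array $\dir[u,r]$ for each $r<\rank(u)$. Some cells may be empty. We maintain two invariants.
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item Each nonroot $v$ occupies exactly one cell. This cell is in $\dir[\own(v),\rank(v)]$, where $\own$ is a $1$-good shortcut map. It also stores the position of $v$ minus the position of $\own(v)$.
\item In a component of size $s$, the arrays $\dir[\cdot,r]$ have at most $2s/2^r$ empty cells in total.
\end{enumerate}

Let $X$ be a promoted component with root $x$ and rank $R_0$. Put $g=g_d(X)$ and $g'=g_1(X)$, so that $g\le g'$. The procedure $\proc{Refresh}(X)$ does nothing if $g\ge R_0$. Otherwise it does the following.
\begin{enumerate}[label=\arabic*:]
\item For each $g'\le r<R_0$, take a new array $B_r$ of $2^{R_0+1-r}$ empty cells.
\item Visit $x$, with position $0$. To visit a vertex $v$ with position $i$:
  \begin{enumerate}[label=(\alph*)]
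  \item In parallel, for all $g\le r<\rank(v)$ and all occupied cells $(v',o)$ of $\dir[v,r]$, visit $v'$ with position $i+o$.
  \item Set the length of $\dir[v,r]$ to zero for all $g'\le r<\rank(v)$.
  \item If $v\ne x$, set $p(v)\gets x$. If in addition $r=\rank(v)$ is at least $g'$, write $(v,i)$ into cell $\lfloor i/2^r\rfloor$ of $B_r$.
  \end{enumerate}
\item Set $\dir[x,r]\gets B_r$ for each $g'\le r<R_0$.
\end{enumerate}

\begin{lemma}[Complexity of \proc{Refresh}]
\label{lem:refresh}
$\proc{Refresh}(X)$ applies part (i) of the merge rule to $p$ with parameter $d$, and to $\own$ with parameter $1$. It keeps the stored offsets correct and preserves (D2). It takes $O(1+|X|/2^g)$ work and $O(\alpha(n))$ depth, and it uses $O(|X|/2^{g'})$ new cells.
\end{lemma}

\begin{proof}
An owner has higher rank than the vertices it owns. So by (D1), every vertex of $X$ of rank at least $g$ is visited exactly once, with its correct position. Positions are less than $2^{R_0+1}$, and those of rank-$r$ vertices are at least $2^r$ apart. The writes to $B_r$ are therefore in range and do not collide. Every nonroot of rank at least $g'$ leaves its old cell and becomes owned by $x$. For $g'\le r<R_0$, the only remaining cells for rank $r$ are those of $B_r$, and there are at most $2|X|/2^r$ of them. This gives (D2) and the bound on new cells.

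By~\eqref{eq:count} and (D2), at most $3|X|/2^r$ cells are scanned for each $r\ge g$. Looping over ranks costs $O(r-g+1)$ at a vertex of rank $r$. The work is thus $O(\sum_{r\ge g}(r-g+1)|X|/2^r)=O(|X|/2^g)$. Since $\own$ is $1$-good, the recursion has depth $O(h_1)=O(\alpha(n))$.
\end{proof}

\subsection{Inserting a Minibatch of Edges}

\proc{Bulk-Update} handles $b$ edges in four steps.

\smallskip\noindent$\rhd$ \textbf{Step 1:} Find the new connections. Replace each endpoint by its root, using \proc{Bulk-Find}. Rename these roots by integers at most $2b$, compute the connected components of the resulting graph, and group the old roots by their new component.

\smallskip\noindent$\rhd$ \textbf{Step 2:} Plan the merges. In each group, list first a root $u$ of maximum size. Use prefix sums to compute the new size and rank, and for each $x\ne u$ the total size $o_x$ of the components listed before $x$.

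\smallskip\noindent$\rhd$ \textbf{Step 3:} Run \proc{Refresh} on all promoted components in parallel. They are disjoint, so the calls do not conflict.

\smallskip\noindent$\rhd$ \textbf{Step 4:} Link. In each group, update $\size(u)$ and $\rank(u)$, and append $u$ to the lists $H_r$ that it now enters. For each $x\ne u$, set $p(x)\gets u$ and append $(x,o_x)$ to $\dir[u,\rank(x)]$.

\begin{lemma}[Complexity of \proc{Bulk-Update}]
\label{lem:update}
\proc{Bulk-Update} maintains the components and all invariants. Its expected depth is $O(\log b+\alpha(n))$. Its expected work is $O(b\,\alpha_d(n/b))$, plus additional work that totals $O(dn)$ over the stream. The directory uses $O(n)$ words in total.
\end{lemma}

\begin{proof}
Two old components become connected exactly when their roots fall in the same group. Steps~3 and~4 apply the merge rule to $p$ and to $\own$, so both remain good. The number $o_x$ is the new position of $x$, so (D1) holds. Both sides of (D2) add up under merging, and appending creates no empty cells.

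Directory arrays grow by doubling their capacity. Spare capacity is not scanned and does not count in (D2). The space and copying work spent on an array are proportional to its initial length plus the number of appends to it. There are fewer than $n$ appends in all. The initial lengths sum to $O(n)$, by Lemma~\ref{lem:refresh} and by Lemma~\ref{lem:rule} with parameter $1$.

When the rank of $u$ rises to $R$, we also reallocate its table of $R$ array headers. The components formed at the moments when a root's rank rises to exactly $R$ are pairwise disjoint. This is because a later merge involving such a component has a largest part of rank at least $R$. Hence the headers cost $O(\sum_R R\,n/2^R)=O(n)$. All directory memory can therefore come from one pool of $O(n)$ words, cleared at initialization and never reused.

In a group of $t$ roots, the rank of $u$ rises by at most $\lceil\log t\rceil$. So Step~4 makes $O(b)$ appends, and grouping them by target array assigns each one a cell. The arrays $B_r$ of one \proc{Refresh} can share a single block, so an update makes $O(b)$ memory requests, which we serve by prefix sums. Copying an array is a parallel loop.

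By Theorem~\ref{thm:tools}, everything other than \proc{Bulk-Find}, \proc{Refresh}, and copying takes $O(b)$ expected work and $O(1+\log b)$ expected depth. Lemmas~\ref{lem:rule}, \ref{lem:find}, and~\ref{lem:refresh} bound the rest.
\end{proof}

\subsection{The Total Cost}
\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The final value of $d$ is unknown, so we process minibatch $i$ with the parameter $d_i=\lceil(b_1+\dots+b_i)/n\rceil$. Whenever the parameter is about to increase, we first run \proc{Bulk-Find} on all $n$ vertices and point every $p(v)$ at its root. The resulting map is good for every parameter. By Lemma~\ref{lem:find}, this takes $O(n)$ work and $O(\alpha(n))$ depth, and it happens fewer than $d$ times. The directory is not affected.

At initialization, we tabulate integer logarithms up to $n$. We also tabulate $h_e$ and $g_e$, the latter as a function of $(R_0,R)$, for all $e\le\lceil\log n\rceil$. Larger parameters give the same values as $\lceil\log n\rceil$. Only Ackermann values that are $O(\log n)$ matter, so initialization takes $O(n)$ work.

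Properties (1) and (2) now follow from Lemmas~\ref{lem:find} and~\ref{lem:update}. Since $g_{d_i}\ge g_d$, the bound $O(dn)$ of Lemma~\ref{lem:rule} still covers all calls to \proc{Refresh}. The total expected work is therefore $O(dn+\sum_i b_i\,\alpha_{d_i}(n/b_i))$. By~\eqref{eq:absorb},
\[
  \alpha_{d_i}(x)\le\alpha_d(x)+1+\lceil\log(d/d_i)\rceil.
\]
For each $e\ge0$, the minibatches with $d_i<d/2^e$ have total size at most $dn/2^e$. Summing over $e$ gives $\sum_i b_i\lceil\log(d/d_i)\rceil\le2dn$. Finally, $dn\le n+M\le n+\Phi$, which proves (3).
\end{proof}

\section{Matching Lower Bound}
\label{sec:lower}

We work in the cell-probe model. Memory consists of $w$-bit cells with $w$-bit addresses, where $w=O(\log n)$, and its initial contents do not depend on the pairs in the stream. A \emph{probe} reads one cell and may overwrite it. During an operation, the algorithm sees the whole minibatch, its index in the stream, all the sizes $b_1,\dots,b_k$, and a random string shared by all operations. It may compute without limit, but it retains nothing except the memory when the operation ends. Its answers must always be correct.

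The \emph{cost} of an operation is the size of its input plus its number of probes. Up to a constant factor, this is at most the work of any sequential or parallel algorithm that reads its input.

\begin{theorem}
\label{thm:lower}
Let $b_1,\dots,b_k$ be any minibatch sizes with sum $M\ge n$. For every Las Vegas data structure, there is a stream with these sizes on which its expected cost is $\Omega\bigl(\sum_i b_i\,\alpha_d(n/b_i)\bigr)$.
\end{theorem}

The sizes are prescribed, and the hard stream chooses which minibatches are updates and which are queries.

\myparagraph{Overview:} We build a random instance by a recursion of depth $J$. Each call merges components in pairs and then makes its child calls. Each child asks enough queries to verify all the merges made by its parent, so it must read many cells that were last touched earlier in the parent's call. Every level of the recursion thus costs $\Omega(1)$ probes per query. We then interleave several such instances, one for each range of minibatch sizes.

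\subsection{The Hard Instance}

An instance has positive integer parameters $J$, $D$, and $P$. Define
\[
  F_0(x)=x,\qquad F_j(x)=x\cdot F_{j-1}^{(x)}(2),\qquad Q=F_J(D),\qquad L=Q/D.
\]
The vertices are the pairs $(c,x)$ with $0\le c<L$ and $0\le x<P$, and we call $c$ the \emph{column}. For each column $c\ge1$, draw an independent uniform permutation $\pi_c$ of $\{0,\dots,P-1\}$.

At any time, the columns $0,\dots,N-1$ are \emph{leaders}, for some $N$ that is initially $L$. Every vertex in a column $c$ is connected to exactly one vertex of a leader column, and that column is $c\bmod N$. The instance consists of \emph{steps} of two kinds, each made of $P$ pairs.
\begin{itemize}[leftmargin=1.5em]
\item A \emph{link} of a column $c$ with $N/2\le c<N$ inserts the edge between $(c,x)$ and $(c-N/2,\pi_c(x))$ for every $x$.
\item A \emph{check} of a column $c$ asks, for every $x$, whether $(c,x)$ is connected to $(c\bmod N,\sigma(x))$. Here $\sigma$ is the composition of the permutations on the links that lead from $c$ to $c\bmod N$. All the answers are yes.
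\end{itemize}
The $i$-th check of the instance is made on column $i\bmod L$. The steps are generated by the \emph{top call} $\proc{Stage}(J,Q)$, where $\proc{Stage}(j,t)$ is defined as follows.
\begin{enumerate}[label=\arabic*:]
\item If $j=0$, make the next $t$ checks and return.
\item Let $N$ be the number of leaders at this moment. Link the columns $N/2,\dots,N-1$, which halves the number of leaders.
\item With this value of $N$, call $\proc{Stage}(j-1,N)$ a total of $t/N$ times.
\end{enumerate}
A call $\proc{Stage}(j,t)$ makes $t$ checks in all.

\begin{lemma}[Size of the Instance]
\label{lem:size}
The procedure is well defined and makes fewer than $2Q$ steps. Moreover, $Q\le A_{2J}(D)$.
\end{lemma}

\begin{proof}
For the moment, treat the number of leaders as a real number that is repeatedly halved. Define the \emph{ratio} of a call $\proc{Stage}(j,t)$ to be $t$ divided by the current number of leaders. The top call starts with ratio $D$, and every other call starts with a ratio that is a power of two and at least $2$. So $t/N$ is always an integer.

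We claim that a call with starting ratio $x$ ends with ratio $F_j(x)$. This is clear for $j=0$. For $j\ge1$, the first of the $x$ children starts with ratio $2$. By induction, the last one ends with ratio $F_{j-1}^{(x)}(2)$, and the parent's ratio is $x$ times that.

The top call therefore divides the number of leaders by $F_J(D)/D=L$. So $L$ is a power of two, one leader remains at the end, and every halving is applied to an even integer. There are $L-1$ links and $Q$ checks.

Finally, we show that $F_j(x)\le A_{2j}(x)$ for $x\ge1$. This holds for $F_0(x)=x$ and $F_1(x)=2x$. For $j\ge2$, induction gives $F_{j-1}^{(x)}(2)\le A_{2j-2}^{(x+1)}(1)=A_{2j-1}(x)$. Hence $F_j(x)\le A_{2j-1}(x)^2\le A_{2j}(x)$ by~\eqref{eq:absorb}.
\end{proof}

\subsection{The Cost of One Call}

Suppose that an instance is placed in a stream according to a fixed schedule. Its steps appear in order, each spread over one or more minibatches, and no minibatch serves two steps. All other pairs in the stream are independent of the instance's permutations and add no edges at its vertices.

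The \emph{span} of a call is the interval of the stream from its first minibatch to its last, including any unrelated minibatches in between. The \emph{predecessor} of a probe is the previous probe to the same cell, if there is one. Let $C'$ be a call with parent $C$. A probe is \emph{charged to $C'$} if it lies in the span of $C'$, and its predecessor lies in the span of $C$ but before the span of $C'$. Then $C'$ is the outermost call whose span contains the probe but not its predecessor. So each probe is charged to at most one call of the instance.

\begin{lemma}[Probes Charged to a Call]
\label{lem:transfer}
Let $T$ be the number of probes in the whole stream, and suppose that $\E[T]+1\le\frac12\log(P!)$. If $C'$ is a call other than the top call, and $C'$ makes $N$ checks, then the expected number of probes charged to it is at least $N\log(P!)/(8w+4)$.
\end{lemma}

\begin{proof}
The parent $C$ starts with $N\ge2$ leaders, and its own links use the tuple $\pi=(\pi_c)_{N/2\le c<N}$. Fix the algorithm's random string and all random choices in the stream other than $\pi$. The memory at the start of $C$ is then fixed.

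Let $X(\pi)$ be the set of cells probed from the start of $C$ until just before $C'$. Let $Y(\pi)$ be the set probed in the span of $C'$, and let $Z(\pi)=X(\pi)\cap Y(\pi)$. Exactly $|Z(\pi)|$ probes are charged to $C'$. The \emph{signature} of $\pi$ is the set $Z(\pi)$ together with the contents of these cells at the start of $C'$.

Color every cell red or blue, independently and uniformly. Call $\pi$ \emph{separated} if all of $X(\pi)$ is red and all of $Y(\pi)\setminus X(\pi)$ is blue. This has probability at least $2^{-T(\pi)}$.

We claim that distinct separated tuples $\pi,\pi'$ have distinct signatures. Suppose not. Consider the hybrid stream that follows the stream for $\pi$ until just before $C'$, and the stream for $\pi'$ from then on. At the start of $C'$, every cell of $Y(\pi')$ has the same contents in the hybrid run as in the run for $\pi'$. For cells of $Z(\pi')$, this is because the signatures agree. The other cells are blue, so neither run has probed them since the start of $C$. The two runs therefore behave identically throughout the span of $C'$. In particular, the hybrid run answers yes to all checks of $C'$.

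The edges inserted during $C'$ do not depend on $\pi$, so the graph in the hybrid run is the graph for $\pi$. Choose $c$ with $\pi_c\ne\pi'_c$. The call $C'$ makes $N$ consecutive checks and $N$ divides $L$, so one of them is on a column congruent to $c$ modulo $N$. The links from that column to its leader include the link of $c$, and no other link of a column in $[N/2,N)$. The true permutation for this check is thus $\sigma_2\pi_c\sigma_1$, for some fixed $\sigma_1$ and $\sigma_2$, whereas its queries are formed from $\sigma_2\pi'_c\sigma_1$. Some answer is wrong, which proves the claim.

At most $2^{2wz}$ signatures have $z$ cells. So for every coloring,
\[
  \sum_{\pi\text{ separated}}2^{-(2w+1)|Z(\pi)|}\le\sum_{z\ge0}2^{-z}=2.
\]
Averaging over colorings gives $\sum_\pi2^{-T(\pi)-(2w+1)|Z(\pi)|}\le2$. The tuple $\pi$ is uniform over $(P!)^{N/2}$ values, so Jensen's inequality yields
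\[
  \E[T]+(2w+1)\,\E|Z|\ge\tfrac N2\log(P!)-1.
\]
This inequality remains true after averaging over the choices that we fixed. The hypothesis then gives $(2w+1)\,\E|Z|\ge\frac{N-1}2\log(P!)\ge\frac N4\log(P!)$.
\end{proof}

\subsection{Arbitrary Minibatch Sizes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each power of two $a$, let \emph{class $a$} consist of the minibatches with $a\le\alpha_d(n/b_i)<2a$, and let $M_a$ be their total size. Fix a sufficiently large constant $a_0\ge16$. Call class $a$ \emph{heavy} if $a\ge a_0$ and $M_a\ge M/a^2$. The other classes contribute at most $2a_0M+\sum_a2M/a=O(M)$ to $\Phi$, and every stream costs at least $M$. It therefore suffices to construct a random stream with
\begin{equation}
\label{eq:goal}
  \E[T]=\Omega\Bigl(\sum_{a\text{ heavy}}aM_a\Bigr).
\end{equation}
Some fixed stream then has at least this expected number of probes.

\myparagraph{Parameters:} Each heavy class $a$ receives its own independent instance, with
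\[
  J=a/4,\qquad D=A_{a/2+1}(d),\qquad P=\lfloor M_a/(4Q)\rfloor,\qquad\text{where }Q=F_J(D).
\]
Put $z=A_{a/2}(d)$ and $y=A_{a/2+2}(d)$. Since $z\ge\max\{d,a/2\}\ge8$, inequality~\eqref{eq:absorb} gives
\begin{equation}
\label{eq:D}
  D\ge A_3(z)\ge8z^2\ge4az\ge ad.
\end{equation}
In particular, $a$ and $d$ are at most $y$. Lemma~\ref{lem:size} and~\eqref{eq:comp} give $Q\le A_{a/2}(D)\le y$. By~\eqref{eq:absorb}, every minibatch $i$ of the class satisfies
\[
  n\ge n/b_i>A_{a-1}(d)\ge A_{a/2+4}(d)\ge2^{2^y}.
\]
So $y\le\log\log n$, and $n$ is as large as we wish if $a_0$ is large enough. Also $M_a\ge n/y^2\ge4Q$. Hence, for every minibatch $i$ of the class,
\begin{equation}
\label{eq:P}
  P\ge\frac{M_a}{8Q}\ge\frac{n}{8y^3}\ge b_i.
\end{equation}

\myparagraph{The Stream:} By~\eqref{eq:D}, the instance of class $a$ uses $LP=QP/D\le dn/D\le n/a$ vertices. We can thus give the instances disjoint vertex sets and leave at least $7n/8$ vertices spare.

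Take the minibatches of class $a$ in order, and cut them greedily into runs of total size at least $P$. By~\eqref{eq:P}, each run has size less than $2P$. Since $M_a\ge4QP$, there are at least $2Q$ complete runs. Assign the steps of the instance to these runs in order, and fill the extra room with fixed pairs of spare vertices. Every minibatch left unassigned consists of fixed queries.

\myparagraph{Counting Probes:} If $\E[T]>\Phi$, we are done. Otherwise, if there is a heavy class,
\[
  \E[T]\le dn\,\alpha(n)\le n\,\alpha(n)\log\log n.
\]
For every heavy class, \eqref{eq:P} gives $\log(P!)=\Omega(P\log n)=\Omega(n\log n/(\log\log n)^3)$. So the hypothesis of Lemma~\ref{lem:transfer} holds once $a_0$ is large enough. As $w=O(\log n)$, each call with $N$ checks, other than a top call, is charged $\Omega(NP)$ probes in expectation.

A probe might be charged in several instances, so we count only some of the calls. The top call of class $a$ has $D$ children, with disjoint spans. Call such a child \emph{clean} if its span does not contain the first minibatch of any step of a smaller heavy class. This depends only on the schedule. A heavy class $a'\le a/2$ has fewer than $2A_{a/4+2}(d)\le2z$ steps, and there are fewer than $a$ such classes. By~\eqref{eq:D}, at least $D-2az\ge D/2$ children are clean.

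For class $a$, count the probes charged to proper descendants of clean children. Below a clean child there are $J-1$ levels of calls, and the calls on each level partition its $L$ checks. By~\eqref{eq:P}, the expected count is at least
\[
  \tfrac D2\,(J-1)\cdot\Omega(LP)=\Omega(aQP)=\Omega(aM_a).
\]

No probe is counted for two classes. Indeed, suppose that a probe is counted for class $a$. Then it and its predecessor lie in the span of one clean child. If it were also charged to a call $C'$ of a smaller class, the first minibatch of $C'$ would come after the predecessor and no later than the probe. That minibatch begins a step and would lie in the span of the clean child, a contradiction. Summing over the heavy classes proves~\eqref{eq:goal}.
\end{proof}

\begin{corollary}
\label{cor:k}
Let $M\ge n$. Every stream of $k$ minibatches can be processed in $O(M\alpha_d(k))$ expected work, with the depth bounds of Theorem~\ref{thm:upper}. For $k$ minibatches of equal size, this work is optimal.
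\end{corollary}

\begin{proof}
If $b_i\ge n/k^2$, then $\alpha_d(n/b_i)\le\alpha_d(k)+3$ by~\eqref{eq:absorb}. Each smaller minibatch contributes $O(b_i\sqrt{n/b_i})=O(n/k)$ to $\Phi$. So $\Phi=O(M\alpha_d(k))$.

If all sizes equal $b$, then $k\le d\cdot n/b$. For $j=\max\{3,\alpha_d(n/b)\}$, this gives $k\le A_j(d)^2\le A_{j+1}(d)$. So $\Phi=\Omega(M\alpha_d(k))$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

For every sequence of minibatch sizes with total $M\ge n$, the optimal expected work for Las Vegas incremental connectivity is $\Theta(\sum_i b_i\,\alpha_d(n/b_i))$. A single linear-space data structure attains this bound for all sequences. Its queries have inverse-Ackermann depth, and its updates need only $O(\log b)$ more in expectation.

Three questions remain. (1)~Can the updates be made deterministic within the same bounds? The case of a single minibatch amounts to deterministic static connectivity in linear work and logarithmic depth, which to our knowledge is open even for polylogarithmic depth (see~\cite{CV91,AB23}). (2)~Does the lower bound extend to algorithms that may err? Lemma~\ref{lem:transfer} relies on every answer being correct. (3)~Is depth $\Omega(\alpha(n))$ necessary for queries when the work is optimal? We have proved no lower bound on depth.

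\begin{thebibliography}{99}
\small
\bibitem{AABD19} U.~A. Acar, D.~Anderson, G.~E. Blelloch, and L.~Dhulipala. Parallel batch-dynamic graph connectivity. In \emph{SPAA}, 2019.
\bibitem{ABR99} S.~Alstrup, A.~M. Ben-Amram, and T.~Rauhe. Worst-case and amortised optimality in union-find. In \emph{STOC}, 1999.
\bibitem{AB23} D.~Anderson and G.~E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023.
\bibitem{ABT20} D.~Anderson, G.~E. Blelloch, and K.~Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding window model. In \emph{SPAA}, 2020.
\bibitem{CV91} R.~Cole and U.~Vishkin. Approximate parallel scheduling II: Applications to logarithmic-time optimal parallel graph algorithms. \emph{Information and Computation}, 92(1), 1991.
\bibitem{DHS20} L.~Dhulipala, C.~Hong, and J.~Shun. ConnectIt: A framework for static and incremental parallel graph connectivity algorithms. arXiv:2008.03909, 2020.
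\bibitem{FHNA23} A.~Fedorov, D.~Hashemi, G.~Nadiradze, and D.~Alistarh. Provably-efficient and internally-deterministic parallel union-find. arXiv:2304.09331, 2023.
\bibitem{FS89} M.~L. Fredman and M.~E. Saks. The cell probe complexity of dynamic data structures. In \emph{STOC}, 1989.
\bibitem{G90} H.~N. Gabow. Data structures for weighted matching and nearest common ancestors with linking. In \emph{SODA}, 1990.
\bibitem{Gazit91} H.~Gazit. An optimal randomized parallel algorithm for finding connected components in a graph. \emph{SIAM Journal on Computing}, 20(6), 1991.
\bibitem{JT21} S.~V. Jayanti and R.~E. Tarjan. Concurrent disjoint set union. arXiv:2003.01203, 2020.
\bibitem{KST02} H.~Kaplan, N.~Shafrir, and R.~E. Tarjan. Meldable heaps and Boolean union-find. In \emph{STOC}, 2002.
\bibitem{LP90} J.~A. La~Poutr\'e. New techniques for the union-find problem. In \emph{SODA}, 1990.
\bibitem{PD06} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM Journal on Computing}, 35(4), 2006.
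\bibitem{PT11} M.~P\u{a}tra\c{s}cu and M.~Thorup. Don't rush into a union: Take time to find your roots. In \emph{STOC}, 2011.
\bibitem{RR89} S.~Rajasekaran and J.~H. Reif. Optimal and sublogarithmic time randomized parallel sorting algorithms. \emph{SIAM Journal on Computing}, 18(3), 1989.
\bibitem{STTW} N.~Simsiri, K.~Tangwongsan, S.~Tirthapura, and K.-L. Wu. Work-efficient parallel and incremental graph connectivity. arXiv:1602.05232, 2016.
\bibitem{T75} R.~E. Tarjan. Efficiency of a good but not linear set union algorithm. \emph{Journal of the ACM}, 22(2), 1975.
\end{thebibliography}

\end{document}
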